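\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Da}{\Lambda^\alpha}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Self-similar asymptotics of dislocation density]{An elementary proof of self-similar asymptotics\\ for the diffusion of dislocation density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Biler, Karch and Monneau on the self-similar large time behaviour of solutions to $u_t=-|u_x|\Lambda^\alpha u$, $0<\alpha<2$. The profile is obtained from the sum of the roots of a quadratic equation, and the convergence from a single barrier estimate.
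\end{abstract}

\keywords{Fractional Laplacian, dislocations, viscosity solutions, self-similar solutions, barriers}
\subjclass[2020]{35R11, 35B40, 35C06, 35D40}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{align}
&u_t+|u_x|\,\Da u=0\quad\text{on}\quad \R\times(0,+\infty),\label{eq}\\
&u(x,0)=u_0(x)\quad\text{for}\quad x\in\R,\label{ini}
\end{align}
where $\alpha\in(0,2)$ and $\Da$ is the operator with symbol $|\xi|^\alpha$. When $\alpha=1$, the derivative $u_x$ is a signed density of dislocations, as in the model of Head \cite{H}; see \cite{FIM} for a derivation from a particle system. The problem for general $\alpha$ was studied by Biler, Karch and Monneau \cite{BKM}, whose main theorem identifies the large time behaviour of its solutions.

We work with the L\'evy--Khintchine formula in its symmetric form
\begin{equation}\label{rep}
\Da f(x)=C_\alpha\int_0^\infty\frac{2f(x)-f(x+h)-f(x-h)}{h^{1+\alpha}}\dd h ,
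\end{equation}
where $C_\alpha>0$. If $f$ is bounded and $f'$ is H\"older continuous on $\R$ with exponent $\alpha/2$, the numerator is $O(\min\{1,h^{1+\alpha/2}\})$ uniformly in $x$. Since $1+\alpha/2>\alpha$, the integral then converges absolutely and defines a bounded continuous function.

\subsection{Main results}

Throughout, $\theta=1/(\alpha+1)$, and $H$ is the Heaviside function with $H(0)=1/2$. The rescaling
\[
u^\lambda(x,t)=u(\lambda x,\lambda^{\alpha+1}t),\qquad\lambda>0,
\]
preserves equation \eqref{eq}, and it leaves functions of $x/t^\theta$ unchanged. The three theorems below contain, respectively, Theorems 1.1, 1.4 and 1.5 of \cite{BKM}.

\begin{theorem}[The self-similar profile]\label{th:profile}
Let $\alpha\in(0,2)$. There are $y_\alpha>0$ and a nondecreasing function $\Phi\in C^{1+\alpha/2}(\R)$, analytic on $(-y_\alpha,y_\alpha)$, such that $\Phi=0$ on $(-\infty,-y_\alpha]$, $\Phi=1$ on $[y_\alpha,+\infty)$, $\Phi(y)+\Phi(-y)=1$ on $\R$, and
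\begin{equation}\label{profile}
\Da\Phi(y)=\theta y\quad\text{for}\quad |y|<y_\alpha .
\end{equation}
\end{theorem}

With this profile we set
\[
U(x,t)=\Phi(x/t^\theta)\quad\text{for}\quad t>0,\qquad U(x,0)=H(x).
\]
Solutions are understood in the viscosity sense of \cite{BKM}, recalled in Section \ref{s:visc}. In particular, they are bounded.

\begin{theorem}[Uniqueness]\label{th:uniq}
The function $U$ is a viscosity solution of \eqref{eq}--\eqref{ini} with $u_0=H$. Every viscosity solution with this datum coincides with $U$ on $(\R\times[0,+\infty))\setminus\{(0,0)\}$.
\end{theorem}

The main result is the following.

\begin{theorem}[Stability]\label{th:main}
Let $\alpha\in(0,2)$, and let $u_0$ be a bounded function with
\[
\lim_{x\to-\infty}u_0(x)=0,\qquad\lim_{x\to+\infty}u_0(x)=1 .
\]
Then every viscosity solution $u$ of \eqref{eq}--\eqref{ini} satisfies
\begin{equation}\label{conv}
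u(x,t)-U(x,t)\to0\quad\text{as}\quad |x|+t\to+\infty .
\end{equation}
Consequently, $u^\lambda\to U$ as $\lambda\to+\infty$, uniformly on $\{(x,t):t\ge0,\ |x|+t\ge r\}$ for each $r>0$.
\end{theorem}

\begin{remark}
In \cite{BKM}, the datum is also uniformly continuous, and $u^\lambda\to U$ is asserted on compact sets which avoid the origin. For such data the problem has exactly one solution \cite[Th.~3.7]{BKM}. We do not use this fact, since our argument applies to any solution. The $L^p$ estimates of $u_x$ in \cite[Th.~1.6]{BKM} are a separate result, which plays no part in the asymptotics and is not treated here.
\end{remark}

\begin{remark}[Earlier proofs]
The proof in \cite{BKM} takes the profile from a theorem of Getoor \cite{G}. It then uses a comparison principle for arbitrary sub- and supersolutions, adapted from \cite{IMR}, and the stability of viscosity solutions under half-relaxed limits. The half-relaxed limits of $u^\lambda$ are identified through their initial values. For data which leave the interval $[0,1]$, this requires a further theorem, giving an algebraic decay rate for the excess.

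Later, entropy methods were applied to the equation for the density $u_x$ by Caffarelli and V\'azquez \cite{CV}, in any dimension, and by Carrillo, Huang, Santos and V\'azquez \cite{CHSV}, who obtained rates on the line. These works deal with nonnegative densities, that is, with nondecreasing $u$.
\end{remark}

\begin{remark}[The present proof]
We keep two ideas from \cite{BKM}: translates of self-similar solutions serve as barriers, and two such barriers facing each other lower the maximum of a solution \cite[Lemma 5.2]{BKM}. The simplification comes from using them on $u$ itself and restarting at a late time, when $u$ almost lies in $[0,1]$. From then on, $u$ is trapped near $U$ by barriers of height one. No limit of rescaled solutions has to be formed, and no decay rate is needed. Moreover, $u$ is only ever compared with an explicit function. This can be done from the definition of a subsolution, without doubling the variables, so the general comparison principle is not needed either. Finally, one substitution replaces Getoor's theorem. None of the results cited in this paper is used in the proofs.
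\end{remark}

\subsection{Organization of the paper}

The profile is computed in Section \ref{s:profile}. Section \ref{s:visc} contains the definition of solutions and the barrier estimate. Theorems \ref{th:uniq} and \ref{th:main} are deduced from that estimate in Section \ref{s:stab}.

\section{Computation of the self-similar profile}\label{s:profile}

\begin{proof}[Proof of Theorem \ref{th:profile}]
Let
\[
g(z)=(1-z^2)_+^{\alpha/2},\qquad G(x)=\int_{-1}^xg(z)\dd z .
\]
The function $g$ is even, H\"older continuous with exponent $\alpha/2$, and analytic on $(-1,1)$. Fix $x\in(-1,1)$. Integrating by parts in \eqref{rep}, with no boundary terms, we get
\begin{equation}\label{pv}
\frac{\alpha}{C_\alpha}\Da G(x)=\int_0^\infty\frac{g(x-h)-g(x+h)}{h^\alpha}\dd h
={\rm p.v.}\int_{-1}^1\frac{\sgn s}{|s|^{\alpha}}\dd z,
\end{equation}
where
\[
s=s(z)=\frac{x-z}{\sqrt{1-z^2}} .
\]

We take $s$ as the new variable. Since $s'(z)=(xz-1)(1-z^2)^{-3/2}<0$ and $s(z)\to\pm\infty$ as $z\to\mp1$, this function has a smooth decreasing inverse $Z:\R\to(-1,1)$. For $s>0$, the numbers $Z(s)$ and $Z(-s)$ are the two roots of the quadratic equation $(x-z)^2=s^2(1-z^2)$, that is, of $(1+s^2)z^2-2xz+x^2-s^2=0$. Hence
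\begin{equation}\label{vieta}
Z(s)+Z(-s)=\frac{2x}{1+s^2}.
\end{equation}

The substitution respects the principal value. Indeed, as $\eta\to0^+$ we have $Z(\pm\eta)=x\mp c\eta+O(\eta^2)$ with $c=-Z'(0)>0$. So the intervals $\{|s(z)|<\eta\}$ and $\{|z-x|<c\eta\}$ differ by a set of length $O(\eta^2)$, on which the integrand is $O(\eta^{-\alpha})$, and $\eta^{2-\alpha}\to0$. Pairing $s$ with $-s$ and using \eqref{vieta}, we find that \eqref{pv} equals
\[
-\int_0^\infty s^{-\alpha}\frac{\rm d}{{\rm d}s}\bigl(Z(s)+Z(-s)\bigr)\dd s
=4x\int_0^\infty\frac{s^{1-\alpha}}{(1+s^2)^2}\dd s .
\]
The last integral is finite, positive and independent of $x$. Thus $\Da G(x)=\kappa x$ on $(-1,1)$ for some $\kappa>0$.

It remains to normalize. We put
\[
\Phi(y)=\frac{G(y/y_\alpha)}{G(1)},\qquad y_\alpha=\Bigl(\frac{\kappa}{\theta\,G(1)}\Bigr)^{\theta}.
\]
For $|y|<y_\alpha$ we obtain $\Da\Phi(y)=\kappa y/(G(1)y_\alpha^{\alpha+1})=\theta y$. The other assertions follow from the properties of $g$.
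\end{proof}

\begin{remark}
The function $\Phi$ is the profile of \cite{BKM}. The identity $\Da G=\kappa x$ is the integrated form of Getoor's formula in dimension one \cite[Th.~5.2]{G}; the case $\alpha=1$ goes back to Head and Louat \cite{HL}. Other derivations use the Weber--Schafheitlin integral \cite{BIK}, or a M\"obius substitution followed by identities for hypergeometric or Beta functions \cite{D}, \cite[Sec.~3.6]{BV}. Summing over the roots of an algebraic equation in order to evaluate an integral is a device of Boole \cite{B}, see also \cite{Gl}. We have not seen it applied to \eqref{pv}.
\end{remark}

\section{Viscosity solutions and a barrier estimate}\label{s:visc}

We write $\NN[\phi]=\phi_t+|\phi_x|\,\Da\phi$, and we denote by $u^*$ and $u_*$ the upper and lower semicontinuous envelopes of $u$.

\begin{definition}\label{def}
A bounded upper (resp.\ lower) semicontinuous function $u$ on $\R\times[0,+\infty)$ is a \emph{subsolution} (resp.\ \emph{supersolution}) of \eqref{eq} if the following holds. Whenever $0<\tau<t_0$, $\phi$ is a bounded $C^2$ function on the strip $\R\times(t_0-\tau,t_0+\tau)$, and $u-\phi$ attains its maximum (resp.\ minimum) over this strip at $(x_0,t_0)$, we have $\NN[\phi](x_0,t_0)\le0$ (resp.\ $\ge0$).

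A bounded function $u$ is a \emph{viscosity solution} of \eqref{eq}--\eqref{ini} if $u^*$ is a subsolution, $u_*$ is a supersolution, $u^*(\cdot,0)\le u_0^*$ and $u_*(\cdot,0)\ge(u_0)_*$.
\end{definition}

This is \cite[Def.~3.1]{BKM}. There the test functions are defined for all $t>0$, which makes no difference after a cut-off in time.

Transforming the test functions, one sees that if $u$ is a subsolution, then so are
\begin{equation}\label{sym}
u(-x,t)\qquad\text{and}\qquad\frac{u(b+x,\,T+t/m)-a}{m}
\end{equation}
for $a,b\in\R$, $T\ge0$ and $m>0$. Likewise, if $u$ is a supersolution, then $1-u(-x,t)$ is a subsolution. The last transformation leaves $U$ unchanged, so we shall only need to prove upper bounds.

Since $\Phi'$ vanishes outside $(-y_\alpha,y_\alpha)$, Theorem \ref{th:profile} gives, for $t>0$ and $y=x/t^\theta$,
\begin{equation}\label{classical}
\NN[U](x,t)=t^{-1}\,\Phi'(y)\bigl(\Da\Phi(y)-\theta y\bigr)=0 .
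\end{equation}
We would like to use $U$ as a test function, but it is not $C^2$. In the next proof we smooth it and add the usual penalization terms (cf.\ \cite{CIL}).

\begin{lemma}[Barrier estimate]\label{lem}
Let $u$ be a subsolution of \eqref{eq}, and let $a,b\in\R$, $T\ge0$, $m>0$. Suppose that $u(x,T)\le a+m$ for all $x$, and that $u(x,T)\le a$ for $x<b$. Then
\begin{equation}\label{barrier}
u(x,T+t)\le a+m\,\Phi\Bigl(\frac{x-b}{(mt)^\theta}\Bigr)\quad\text{for all}\quad x\in\R,\ t>0 .
\end{equation}
If instead $u(x,T)\le a$ for $x>b$, the same bound holds with $b-x$ in place of $x-b$.
\end{lemma}

\begin{proof}
By \eqref{sym}, it suffices to prove \eqref{barrier} for $a=b=T=0$ and $m=1$. Fix $\delta>0$ and set
\[
w(x,t)=\Phi(y),\qquad y=\frac{x+y_\alpha\delta^\theta}{(t+\delta)^\theta}.
\]
We have $w\ge0$, and $w(x,0)=1$ for $x\ge0$, so $u\le w$ at $t=0$. We show that $u\le w$ everywhere; then $\delta\to0$ gives \eqref{barrier}. If this fails, there are a point $(x_1,t_1)$ and $\eps>0$ such that
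\[
\sigma:=u(x_1,t_1)-w(x_1,t_1)-\eps t_1>0 .
\]

Let $\Phi_n=\rho_n*\Phi$, where $\rho_n\ge0$ are standard mollifiers supported in $[-1/n,1/n]$. Then $\Phi_n\to\Phi$ and $\Phi_n'\to\Phi'$ uniformly, and the functions $\Phi_n'\ge0$ vanish outside a fixed bounded interval. By Fubini's theorem, $\Da\Phi_n=\rho_n*\Da\Phi$. These functions are uniformly bounded and converge to $\Da\Phi$ locally uniformly. Therefore, by \eqref{classical},
\[
r_n(y):=\Phi_n'(y)\bigl(\Da\Phi_n(y)-\theta y\bigr)\to0\quad\text{uniformly on }\R .
\]
With $y=y(x,t)$ as above, define the smooth functions
\[
\phi_n(x,t)=\Phi_n(y)+\chi(x/n)+\eps t,\qquad\chi(x)=\bigl(1+\sup|u|\bigr)\frac{x^2}{1+x^2}.
\]
Applied to the first term alone, $\NN$ gives $r_n(y)/(t+\delta)$, while $\partial_x$ and $\Da$ give functions bounded uniformly in $n,x,t$. Applied to the second term, $\partial_x$ and $\Da$ give $O(n^{-1})$ and $O(n^{-\alpha})$. Hence
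\begin{equation}\label{strict}
\NN[\phi_n]\to\eps\quad\text{uniformly on }\R\times(0,+\infty).
\end{equation}

The upper semicontinuous function $u-\phi_n$ is negative outside a bounded set, which depends on $n$. At $t=0$ it is at most $\|\Phi_n-\Phi\|_\infty\to0$, whereas at $(x_1,t_1)$ it tends to $\sigma>0$. So, for large $n$, it attains its maximum over $\R\times[0,+\infty)$ at a point with $t>0$. There $\NN[\phi_n]\le0$ by Definition \ref{def}, which contradicts \eqref{strict}.
\end{proof}

\section{Proofs of uniqueness and stability}\label{s:stab}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
The function $U$ takes values in $[0,1]$ and is continuous off the origin, so it satisfies the initial inequalities of Definition \ref{def}. Suppose that $U-\phi$ attains its maximum over a strip at $(x_0,t_0)$. At this point, the first derivatives of $U$ and $\phi$ agree, and $\Da\phi\le\Da U$ by \eqref{rep}. Thus $\NN[\phi]\le\NN[U]=0$ there. Minima are handled in the same way, so $U$ is a viscosity solution.

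Let $u$ be any viscosity solution with datum $H$. We apply Lemma \ref{lem}, with $a=b=T=0$ and $m=1$, to $u^*$ and to $1-u_*(-x,t)$. This gives $u^*\le U\le u_*$ for $t>0$. For $t=0$ and $x\ne0$, these inequalities are the initial condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $v$ be either of the subsolutions $u^*(x,t)$ and $1-u_*(-x,t)$. In both cases $\limsup_{|x|\to\infty}\bigl(v(x,0)-H(x)\bigr)\le0$. To obtain \eqref{conv}, it is enough to prove that
\begin{equation}\label{goal}
\limsup_{|x|+t\to+\infty}\bigl(v(x,t)-U(x,t)\bigr)\le0 .
\end{equation}

{\it Step 1: The bounds at infinity persist.}
We claim that for all $\eps>0$ and $T\ge0$ there is $A>0$ such that
\begin{equation}\label{tails}
v(x,t)\le H(x)+\eps\quad\text{for}\quad |x|>A,\ 0\le t\le T .
\end{equation}
Choose $B>0$ with $v(x,0)\le H(x)+\eps$ for $|x|>B$, and let $m=1+\sup|v|$. Apply the two forms of Lemma \ref{lem} at time $0$, the first with $(a,b)=(\eps,-B)$ and the second with $(a,b)=(1+\eps,B)$. Since $\Phi=0$ on $(-\infty,-y_\alpha]$, we get \eqref{tails} with $A=B+y_\alpha(mT)^\theta$.

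\medskip
{\it Step 2: The excess over $1$ becomes small.}
Call $m>0$ \emph{admissible} if $v(\cdot,T)\le1+m$ for some $T\ge0$. Given such $m$ and $T$, Step 1 provides $A$ with $v(x,T)\le1+m/4$ for $|x|>A$. The two forms of Lemma \ref{lem}, with $a=1+m/4$ and $b=\mp A$, yield
\[
v(x,T+t)\le1+\frac m4+m\,\Phi\Bigl(\frac{A-|x|}{(mt)^\theta}\Bigr)
\le1+\frac m4+m\,\Phi\Bigl(\frac{A}{(mt)^\theta}\Bigr).
\]
Because $\Phi(0)=1/2$, the right-hand side tends to $1+3m/4$ as $t\to+\infty$. Hence $4m/5$ is admissible whenever $m$ is. All large $m$ are admissible, as $v$ is bounded. Therefore every $m>0$ is admissible.

\medskip
{\it Step 3: A barrier of height one.}
Fix $\eps>0$. By Step 2, there is $T$ with $v(\cdot,T)\le1+\eps$. By Step 1, there is $A$ with $v(x,T)\le\eps$ for $x<-A$. Lemma \ref{lem} with $a=\eps$ and $m=1$ shows that, for $t>T$ and $y=x/t^\theta$,
\[
v(x,t)-U(x,t)\le\eps+\Phi(\mu y+\nu)-\Phi(y),\qquad
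\mu=\Bigl(\frac t{t-T}\Bigr)^{\theta},\quad\nu=\frac A{(t-T)^\theta}.
\]
As $t\to+\infty$, we have $\mu\to1$ and $\nu\to0$. Since $\Phi$ is Lipschitz and is constant on each side of $[-y_\alpha,y_\alpha]$, it follows that $\Phi(\mu y+\nu)-\Phi(y)\to0$ uniformly in $y$. Thus there is $T_1$ such that $v\le U+2\eps$ on $\R\times[T_1,+\infty)$. For $t\le T_1$ and $|x|$ large, we have $U(x,t)=H(x)$, and Step 1 gives $v\le U+\eps$. This proves \eqref{goal}, and hence \eqref{conv}.

Finally, $u^\lambda-U=(u-U)^\lambda$. If $|x|+t\ge r$ and $\lambda\ge1$, then $|\lambda x|+\lambda^{\alpha+1}t\ge\lambda r$. So the last assertion of the theorem follows from \eqref{conv}.
\end{proof}

\end{document}
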